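\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bl}{\hfill\rule{2mm}{2mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\n}{\noindent}
\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]

\begin{document}

\title{An elementary proof of the sharp $L^p$-entropy inequalities on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ceccon and Montenegro \cite{CM} proved that, on a closed Riemannian manifold $(M,g)$ of dimension $n$, for $1<p\leq 2$ and $p<n$, there is a constant $\B$ such that
\[
\int_M |u|^p\log |u|^p\,dv_g\leq \frac np\log\left(\A_0(p)\int_M|\nabla_g u|^p\,dv_g+\B\right)
\]
whenever $u\in H^{1,p}(M)$ and $\|u\|_{L^p(M)}=1$. Here $\A_0(p)$ is the best Euclidean constant, and it cannot be lowered. Their proof is a blow-up analysis of a family of sharp Nash inequalities. We deduce the theorem directly from the Euclidean inequality, with one change of variables and two partitions of unity. Splitting a function by a partition of unity increases its average entropy, and for a partition by affine functions the increase pays for the error caused by curvature. The proof works for all $1\leq p\leq 2$ and $n\geq 2$.
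\end{abstract}

\section{Introduction}

The logarithmic Sobolev inequality of Gross \cite{Gr} was put in a scale invariant form by Weissler \cite{W}, and this form has a counterpart for every $p\geq1$. If $v\in W^{1,p}(\R^n)$ and $\|v\|_{L^p(\R^n)}=1$, then
\begin{equation}\label{euc}
\Ent_{dx}(|v|^p):=\int_{\R^n}|v|^p\log|v|^p\,dx\leq\frac np\log\left(\A_0(p)\int_{\R^n}|\nabla v|^p\,dx\right),
\end{equation}
where $\A_0(p)$ denotes the smallest admissible constant. Its value and the extremal functions are known from the work of Ledoux \cite{Le} and Beckner \cite{Be} for $p=1$, and of Del Pino and Dolbeault \cite{DD} and Gentil \cite{G} for $p>1$. All we need from this theory is that $\A_0(p)$ is finite.

Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $n\geq2$, with distance $d_g$ and open geodesic balls $B(z,r)$. We call $u$ {\bf normalized} if $\int_M|u|^p\,dv_g=1$, and we write
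\[
\Ent(|u|^p)=\int_M|u|^p\log|u|^p\,dv_g\,,\qquad E(u)=\int_M|\nabla_gu|^p\,dv_g\,.
\]
We say that $L(\A,\B)$ holds if every normalized $u\in H^{1,p}(M)$ satisfies
\begin{equation}\tag{$L(\A,\B)$}
\Ent(|u|^p)\leq\frac np\log\big(\A E(u)+\B\big)\,.
\end{equation}
The {\bf first best $L^p$-entropy constant} $\A_0(p,g)$ is the infimum of those $\A$ for which $L(\A,\B)$ holds with some $\B\in\R$. The problem is to compute this infimum and to decide whether it is attained.

Brouttelande \cite{Bro} solved the problem for $p=2$ and $n\geq3$. Ceccon and Cioletti \cite{CC} derived the case $p=1$ from Druet's sharp $L^1$-Sobolev inequality. In the range $1<p\leq2$, $p<n$, the following statement is the main theorem of Ceccon and Montenegro \cite{CM}.

\begin{teor}\label{MT}
Let $n\geq2$ and $1\leq p\leq2$. On every smooth closed Riemannian $n$-manifold $(M,g)$:
\begin{itemize}
\item[{\bf (a)}] $\A_0(p,g)=\A_0(p)$;
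\item[{\bf (b)}] $L(\A_0(p,g),\B)$ holds for some $\B\in\R$.
\end{itemize}
\end{teor}

In \cite{CM}, following an idea of Bakry, Coulhon, Ledoux and Saloff-Coste \cite{Ba}, the entropy inequality is reached as a limit of sharp Riemannian Nash inequalities. Their second constants must then be bounded uniformly, which requires minimizers, regularity theory for the $p$-Laplacian, Moser iteration, and concentration and decay estimates.

Two other approaches should be mentioned. For $p=2$, the sharp inequality also follows from the Nash embedding theorem and Brendle's logarithmic Sobolev inequality for submanifolds \cite{Bre}. The $L^p$ versions of the latter due to Balogh and Krist\'aly \cite{BK} concern $p\geq2$. For Sobolev inequalities, one can use symmetrization, as Morpurgo, Nardulli and Qin \cite{MNQ} do. This needs a sharp estimate of the isoperimetric profile at small volumes, which is itself a substantial theorem (see \cite{Dr}).

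Our proof uses only (\ref{euc}), normal coordinates and elementary inequalities. We divide it into three assertions:
\begin{itemize}
\item[{\bf (A)}] for $u$ supported near a point $z$, the inequality holds with first constant $\A_0(p)$, up to an error proportional to the second moment $\int_M d_g(\cdot,z)^2|u|^p\,dv_g$;
\item[{\bf (B)}] $L(\A_0(p),\B)$ holds for some $\B$;
\item[{\bf (C)}] if $L(\A,\B)$ holds, then $\A\geq\A_0(p)$.
\end{itemize}
Assertions {\bf (B)} and {\bf (C)} together are exactly Theorem \ref{MT}.

\medskip
\n{\bf On the proof of (A).} In Section 2 we carry the measure $|u|^p\,dv_g$ to $\R^n$ by a chart that does not shorten tangent vectors. The only error then comes from the Jacobian. Absorbing a Jacobian into the function is a familiar device; Do, Ganguly, Lam and Lu \cite{DGLL} use it for radial functions on hyperbolic space.

\medskip
\n{\bf On the proof of (B).} In Section 3 we split $u$ by a partition of unity. This costs a bounded amount of energy, by a standard computation (the IMS formula when $p=2$; see \cite{H} for such partitions in best constant problems). It also gains entropy. The gain is the mutual information between a point and the index of its piece, and we bound it from below by an inequality of Pinsker type. For affine weights on a ball of radius $r$, the gain is at least a constant times $r^{-2}$ times the variance of $|u|^p\,dv_g$. Splitting a measure by affine weights is the basic step of Eldan's stochastic localization \cite{El}; see also the linear-tilt schemes of Chen and Eldan \cite{CE}. Our observation is that, for a small but fixed $r$, this gain exceeds the error in {\bf (A)}. It replaces the whole blow-up analysis.

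\medskip
\n{\bf On the proof of (C).} Section 4 contains the usual rescaling argument, as in \cite{CM}. We need neither extremal functions nor asymptotic expansions.

\medskip
Theorem \ref{MT} includes the cases $p=1$ and $p=n=2$ of Open problems 2 and 3 in \cite{CM}. A final remark shows that part {\bf (a)} persists for every $p>2$, as asked in Open problems 1 and 2 there. We do not study the expected failure of part {\bf (b)} for $p>2$.

\section{Proof of assertion (A)}

In normal coordinates $x$ centered at $z\in M$, one has $|x|=d_g(\cdot,z)$, $g_{ij}(0)=\delta_{ij}$ and $\partial_kg_{ij}(0)=0$. Since $M$ is compact, there are $c>0$ and a radius $r_0>0$ below the injectivity radius such that, in every normal chart and for $|x|<r_0$, $\xi\in\R^n$,
\begin{equation}\label{metric}
(1-c|x|^2)|\xi|^2\leq|\xi|_g^2\leq(1+c|x|^2)|\xi|^2\,,\qquad|\partial_kg_{ij}(x)|\leq c|x|\,.
\end{equation}
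We decrease $r_0$ so that $cr_0^2\leq\frac12$. In particular, $\frac12|\xi|\leq|\xi|_g\leq2|\xi|$.

\begin{propo}\label{PA}
Let $1\leq p\leq2$. There is $\Lambda>0$ such that, for all $z\in M$ and all normalized $u\in C^1_0(B(z,r_0))$,
\[
\Ent(|u|^p)\leq\frac np\log\big(\A_0(p)E(u)+\A_0(p)\big)+\Lambda\int_Md_g(\cdot,z)^2|u|^p\,dv_g\,.
\]
\end{propo}

\n{\bf Proof.} We work in normal coordinates at $z$ and use the radial diffeomorphism of $\R^n$
\[
\Phi(x)=(1+c|x|^2)\,x\,.
\]
The matrix $D\Phi$ is symmetric, with eigenvalues $1+c|x|^2$ ($n-1$ times) and $1+3c|x|^2$. So (\ref{metric}) gives $|D\Phi\,\xi|\geq|\xi|_g$. By the chain rule, every $v\in C^1(\R^n)$ therefore satisfies
\begin{equation}\label{chain}
|\nabla v|\circ\Phi\leq|\nabla_g(v\circ\Phi)|\quad\mbox{on }B(z,r_0)\,.
\end{equation}
The pullback of Lebesgue measure by $\Phi$ is $e^\psi dv_g$, where
\[
\psi=(n-1)\log(1+c|x|^2)+\log(1+3c|x|^2)-\tfrac12\log\det(g_{ij})\,.
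\]
By (\ref{metric}), $|\psi|\leq K|x|^2$ and $|\nabla_g\psi|\leq K|x|$ for a constant $K>0$ independent of $z$.

Define $v\in C^1_0(\R^n)$ by $v\circ\Phi=e^{-\psi/p}u$, and put
\[
t=E(u)^{1/p}\,,\qquad\sigma=\left(\int_M|x|^2|u|^p\,dv_g\right)^{1/2}.
\]
Changing variables, we find $\|v\|_{L^p(\R^n)}=1$ and
\begin{equation}\label{entv}
\Ent(|u|^p)=\Ent_{dx}(|v|^p)+\int_M\psi\,|u|^p\,dv_g\leq\Ent_{dx}(|v|^p)+K\sigma^2\,.
\end{equation}
By (\ref{chain}), Minkowski's inequality, and H\"older's inequality for the probability measure $|u|^p\,dv_g$ (recall that $p\leq2$),
\[
\|\nabla v\|_{L^p(\R^n)}\leq\Big\|\nabla_gu-\frac up\nabla_g\psi\Big\|_{L^p(M)}\leq t+K\left(\int_M|x|^p|u|^p\,dv_g\right)^{1/p}\leq t+K\sigma\,.
\]
The Cauchy--Schwarz inequality and $p\leq2$ give
\[
t+K\sigma\leq(t^2+1)^{1/2}(1+K^2\sigma^2)^{1/2}\leq(t^p+1)^{1/p}\,e^{K^2\sigma^2/2}\,.
\]
Hence (\ref{euc}) yields
\[
\Ent_{dx}(|v|^p)\leq\frac np\log\big(\A_0(p)(t^p+1)\big)+\frac n2K^2\sigma^2\,.
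\]
Together with (\ref{entv}), this proves the proposition with $\Lambda=K+\frac n2K^2$. \bl

\section{Proof of assertion (B)}

We now remove both the error term and the restriction on the support.

\begin{propo}\label{PB}
If $1\leq p\leq2$, then $L(\A_0(p),\B)$ holds for some $\B>0$.
\end{propo}

Both are removed by the same lemma.

\begin{lema}\label{glue}
Let $1\leq p\leq 2$, let $\Omega\subset M$ be open, and let $\eta_1,\dots,\eta_N\in C^1(\Omega)$ be nonnegative, with
\[
\sum_i\eta_i^p=1\,,\qquad\sum_i|\nabla_g\eta_i|^p\leq D\,.
\]
For a normalized $u\in C^1_0(\Omega)$, put $m_i=\int_M\eta_i^p|u|^p\,dv_g$ and, when $m_i>0$, $u_i=m_i^{-1/p}\eta_iu$. Suppose that, for some $\A,\B>0$ and $W\in C(M)$, each $u_i$ satisfies
\begin{equation}\label{hyp}
\Ent(|u_i|^p)\leq\frac np\log\big(\A E(u_i)+\B\big)+\int_MW|u_i|^p\,dv_g\,.
\end{equation}
Then
\[
\Ent(|u|^p)\leq\frac np\log\big(\A E(u)+\B+6\A D\big)+\int_M\Big(W-\frac12\sum_i(\eta_i^p-m_i)^2\Big)|u|^p\,dv_g\,.
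\]
\end{lema}

\n{\bf Proof of Lemma \ref{glue}.} If $m_i=0$, then $\eta_iu\equiv0$, and we omit the index $i$ from sums involving $u_i$. Note that $\sum_im_i=1$ and $\sum_im_i|u_i|^p=|u|^p$.

We first compare entropies. For $0\leq s\leq1$ and $0<m\leq1$, Taylor's formula at $s=m$ gives
\[
s\log\frac sm\geq(s-m)+\frac12(s-m)^2\,,
\]
because the left-hand side has second derivative $1/s\geq1$. Since $\int_M(\eta_i^p-m_i)|u|^p\,dv_g=0$, we obtain
\begin{equation}\label{gain}
\begin{split}
\sum_im_i\,\Ent(|u_i|^p)&=\Ent(|u|^p)+\sum_{m_i>0}\int_M\eta_i^p\log\Big(\frac{\eta_i^p}{m_i}\Big)|u|^p\,dv_g\\
&\geq\Ent(|u|^p)+\frac12\int_M\sum_i(\eta_i^p-m_i)^2|u|^p\,dv_g\,.
\end{split}
\end{equation}

We next compare energies. Any two tangent vectors $X,Y$ at a point satisfy
\begin{equation}\label{vec}
|X+Y|^p\leq|X|^p+p|X|^{p-2}\langle X,Y\rangle+6|Y|^p\,,
\end{equation}
where the middle term means $0$ if $X=0$. Indeed, if $|X|\leq|Y|$, the left-hand side is at most $4|Y|^p$ and the middle term is at least $-2|Y|^p$. If $|Y|<|X|$, the concavity of $s\mapsto s^{p/2}$ gives
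\[
|X+Y|^p\leq|X|^p+\frac p2|X|^{p-2}\big(2\langle X,Y\rangle+|Y|^2\big)\,,
\]
and $|X|^{p-2}|Y|^2\leq|Y|^p$.

Take $X=\eta_i\nabla_gu$ and $Y=u\nabla_g\eta_i$ in (\ref{vec}). The middle term is $0$ where $\nabla_gu=0$. Elsewhere it equals $u|\nabla_gu|^{p-2}\langle\nabla_gu,\nabla_g(\eta_i^p)\rangle$; this is also true at the zeros of $\eta_i$, since $\nabla_g\eta_i$ vanishes there. As $\sum_i\eta_i^p=1$, the $N$ middle terms add up to zero. Integrating, we get
\begin{equation}\label{cost}
\sum_im_iE(u_i)=\sum_iE(\eta_iu)\leq E(u)+6D\,.
\end{equation}

Finally, multiply (\ref{hyp}) by $m_i$ and sum. By the concavity of the logarithm and (\ref{cost}),
\[
\sum_im_i\,\Ent(|u_i|^p)\leq\frac np\log\big(\A E(u)+\B+6\A D\big)+\int_MW|u|^p\,dv_g\,,
\]
and the lemma follows from (\ref{gain}). \bl

\bigskip
\n{\bf Proof of Proposition \ref{PB}.} With $\Lambda$ from Proposition \ref{PA}, fix
\[
r=\min\left\{\frac{r_0}2,\ \frac1{8n\sqrt\Lambda}\right\}.
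\]

\n{\it Step 1: functions supported in a ball of radius $r$.} Let $\Omega=B(y,r)$, with normal coordinates $x$ at $y$, and let $u\in C^1_0(\Omega)$ be normalized. The mean
\[
\bar x=\int_Mx\,|u|^p\,dv_g
\]
satisfies $|\bar x|<r$, so it is the coordinate vector of a point $z\in\Omega$. Then $\Omega\subset B(z,r_0)$. Measuring the segment from $x$ to $\bar x$ in the metric $g$, we see that $d_g(\cdot,z)\leq2|x-\bar x|$ on $\Omega$.

Define $2n$ positive functions $\eta_{j,\pm}$ on $\Omega$ by
\[
\eta_{j,\pm}^p=\frac1{2n}\pm\frac{x_j}{4nr}\,,\qquad j=1,\dots,n\,.
\]
Their $p$-th powers add up to $1$. Since $\eta_{j,\pm}^p\geq\frac1{4n}$ and $|\nabla_gx_j|\leq2$, we have $|\nabla_g\eta_{j,\pm}|\leq\frac2r\,\eta_{j,\pm}$, so we may take $D=(2/r)^p$ in Lemma \ref{glue}. Moreover, $\eta_{j,\pm}^p-m_{j,\pm}=\pm(x_j-\bar x_j)/(4nr)$. Therefore, on $\Omega$,
\begin{equation}\label{key}
\frac12\sum_{j,\pm}(\eta_{j,\pm}^p-m_{j,\pm})^2=\frac{|x-\bar x|^2}{16n^2r^2}\geq\frac{d_g(\cdot,z)^2}{64n^2r^2}\geq\Lambda\,d_g(\cdot,z)^2\,.
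\end{equation}
Apply Proposition \ref{PA} to each piece $u_{j,\pm}$, always with the same center $z$. This gives (\ref{hyp}) with $\A=\B=\A_0(p)$ and $W=\Lambda\,d_g(\cdot,z)^2$. By (\ref{key}), the last integral in the conclusion of Lemma \ref{glue} is nonpositive. Thus
\begin{equation}\label{local}
\Ent(|u|^p)\leq\frac np\log\big(\A_0(p)E(u)+\B_1\big)\,,\qquad\B_1=\A_0(p)\big(1+6(2/r)^p\big)\,.
\end{equation}

\n{\it Step 2: arbitrary functions.} Choose finitely many nonnegative functions $\chi_i\in C^1_0(B(y_i,r))$ with no common zero on $M$, and set $\eta_i=\chi_i\big(\sum_k\chi_k^p\big)^{-1/p}$. These functions satisfy the assumptions of Lemma \ref{glue} with $\Omega=M$ and $D=\max_M\sum_i|\nabla_g\eta_i|^p$. For a normalized $u\in C^1(M)$, inequality (\ref{local}) gives (\ref{hyp}) with $W=0$. Hence
\[
\Ent(|u|^p)\leq\frac np\log\big(\A_0(p)E(u)+\B_1+6\A_0(p)D\big)\,.
\]
Any normalized $u\in H^{1,p}(M)$ is a limit, in $H^{1,p}(M)$ and almost everywhere, of smooth normalized functions. Since $s\log s\geq-1/e$ and $M$ has finite volume, Fatou's lemma extends the inequality to $u$. \bl

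\section{Proof of assertion (C)}

It remains to show that the first constant cannot be improved.

\begin{propo}\label{PC}
Let $p\geq1$. If $L(\A,\B)$ holds, then $\A\geq\A_0(p)$.
\end{propo}

\n{\bf Proof.} Let $v\in W^{1,p}(\R^n)$ with $\|v\|_{L^p(\R^n)}=1$. We show that $v$ satisfies (\ref{euc}) with $\A$ in place of $\A_0(p)$. The positive part of $|v|^p\log|v|^p$ is integrable by the Sobolev embedding. We may assume that the negative part is too, since otherwise the entropy is $-\infty$.

Fix normal coordinates at some point, and a smooth function $\chi$ compactly supported in $\{|x|<r_0\}$, with $0\leq\chi\leq1$ and $\chi(0)=1$. For small $\varepsilon>0$, define $u_\varepsilon\in H^{1,p}(M)$ by
\[
u_\varepsilon(x)=a_\varepsilon\,\varepsilon^{-n/p}\chi(x)\,v(x/\varepsilon)\,,
\]
where $a_\varepsilon>0$ makes $u_\varepsilon$ normalized. Substitute $x=\varepsilon y$ in each integral. As $\varepsilon\to0$, we have $\chi(\varepsilon y)\to1$ and $g_{ij}(\varepsilon y)\to\delta_{ij}$. Dominated convergence, with a multiple of $|v|^p\big(1+\big|\log|v|^p\big|\big)+|\nabla v|^p$ as majorant, gives first $a_\varepsilon\to1$ and then
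\[
\varepsilon^pE(u_\varepsilon)\to\int_{\R^n}|\nabla v|^p\,dx\,,\qquad\Ent(|u_\varepsilon|^p)+n\log\varepsilon\to\Ent_{dx}(|v|^p)\,.
\]
For $u_\varepsilon$, the inequality $L(\A,\B)$ reads
\[
\exp\Big(\frac pn\big(\Ent(|u_\varepsilon|^p)+n\log\varepsilon\big)\Big)\leq\A\,\varepsilon^pE(u_\varepsilon)+\B\varepsilon^p\,.
\]
In the limit, $\exp\big(\frac pn\Ent_{dx}(|v|^p)\big)\leq\A\int_{\R^n}|\nabla v|^p\,dx$. By the minimality of $\A_0(p)$, we conclude that $\A\geq\A_0(p)$. \bl

\medskip
Propositions \ref{PB} and \ref{PC} prove Theorem \ref{MT}.

\bigskip
\n{\bf Remark.} Part {\bf (a)} also holds for $p>2$; for earlier bounds on the first constant in this range, see Alves and Ceccon \cite{AC}. The condition $p\leq2$ was used only to estimate $\|\nabla v\|_{L^p(\R^n)}$ in Proposition \ref{PA} and to prove (\ref{vec}). Given $\delta>0$, use instead
\[
|X+Y|^p\leq(1+\delta)|X|^p+C_\delta|Y|^p
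\]
in both places. In Proposition \ref{PA} this gives $\|\nabla v\|_{L^p(\R^n)}^p\leq(1+\delta)E(u)+C_\delta(Kr_0)^p$, and the right-hand side of (\ref{cost}) becomes $(1+\delta)E(u)+C_\delta D$. Steps 1 and 2 then yield $L\big((1+\delta)^3\A_0(p),\B_\delta\big)$ for some $\B_\delta$. With Proposition \ref{PC}, this shows that $\A_0(p,g)=\A_0(p)$ for every $p\geq1$.

\end{document}
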